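\documentclass[prc,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage{slashed}
\def\cW{\mathcal{W}}
\def\cH{\mathcal{H}}

\begin{document}
\title{Quark-nucleon unitarity and scaling in Deep Virtual Compton Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deeply virtual Compton scattering in the handbag approximation for an arbitrary covariant quark-nucleon amplitude with Regge intercept $\alpha$. We show that unitarity of this amplitude excludes the Regge scaling, $T\sim Q^{2\alpha-2}$ at fixed $x_B$, that has been proposed for Pomeron exchange. For $\alpha>1$ the absorptive part grows at most as $Q^{\alpha-1}$, and for the vector coupling of the Pomeron it stays bounded for all $\alpha<2$. Both the exponent and the threshold are optimal. For vanishing nucleon mass and momentum transfer we derive positivity bounds on derivatives of generalized parton distributions. They limit the Compton amplitude in terms of parton densities alone and are preserved by leading order QCD evolution.
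\end{abstract}
\maketitle

\section{Introduction}
Over the last three decades generalized parton distributions (GPD's) have become the standard language for hard exclusive reactions \cite{mueller,ji,rad97,review}. Their cleanest source is deeply virtual Compton scattering (DVCS), which at large photon virtuality $Q^2$ factorizes \cite{collins} and to lowest order is given by the handbag diagram. The absorptive part of this diagram measures the GPD at the crossover point, where the returning quark has no longitudinal momentum. Bjorken scaling thus requires the GPD to be finite at a point where the parton densities of deep inelastic scattering (DIS) diverge as $x^{-\alpha}$.

Whether it is finite has been disputed within the covariant parton model \cite{lps,bcg}, where the small-$x$ rise comes from Regge behavior of the quark-nucleon amplitude. Szczepaniak, Londergan and Llanes-Estrada \cite{sll} found a DVCS amplitude growing as $Q^{2\alpha}$ for $0<\alpha<1$. Gorchtein and Szczepaniak \cite{gs} treated the Pomeron, $\alpha>1$, as a vector exchange and obtained the Regge scaling law
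\begin{equation}
T_{DVCS}\sim W^{2\alpha}/Q^2\sim Q^{2\alpha-2}/x_B^{\alpha}.
\label{regge}
\end{equation}
Kumeri\v{c}ki, M\"uller and Passek-Kumeri\v{c}ki \cite{kmp} objected to the ultraviolet behavior of the model of Ref.~\cite{sll}. Radyushkin \cite{rad11} showed that the singularity disappears if each quark leg is given a sufficiently soft form factor. Spectator models that combine Regge behavior with positivity were constructed by Hwang and M\"uller \cite{hm,mh}.

These works show that scaling can be arranged by a choice of vertices, but not that it must hold. The known positivity bounds \cite{pst,rad99,pob1,pob2} do not decide the question either. They compare a GPD with the geometric mean of two parton densities, one of which is infinite at the crossover point. The same Schwarz inequality applied to the whole Compton amplitude allows growth as $Q^\alpha$, which accommodates Eq.~(\ref{regge}) for every $\alpha<2$.

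In this paper we decide the question without choosing vertices. We combine positivity with the link that Lorentz invariance creates between longitudinal and transverse quark momenta. This link has been used before to construct GPD's \cite{hm,pob3} and, for on-shell partons, to constrain forward densities \cite{zavada,dlm}. Here it improves the bound $Q^\alpha$ to $Q^{\alpha-1}$, and for the coupling of Ref.~\cite{gs} it removes the growth altogether when $\alpha<2$. The result holds at physical nucleon mass $M$ and momentum transfer $t$, with the exact hard propagator and Dirac trace. For $M=t=0$, the kinematics of Ref.~\cite{gs}, it takes the form of explicit inequalities for GPD's that can stay finite at the crossover point.

The plan is as follows. In Sec.~\ref{handbag} we state the assumptions and decompose the quark-nucleon amplitude. The bounds and their evolution are presented in Sec.~\ref{main}, with the longer derivations placed in the Appendices. In Sec.~\ref{results} we show that the bounds are optimal and compare them with HERA results. Section~\ref{summary} contains a summary.

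\section{Absorptive Compton amplitude in the handbag approximation}
\label{handbag}
We consider $\gamma^*(q)+N(p)\to\gamma(q')+N(p')$, with $W^2=(p+q)^2$ and $t=(p-p')^2$. We keep one quark flavor of unit charge; antiquarks give a term of the same form. Cutting the handbag in $W^2$ leaves a massless quark of momentum $\ell$ and a remnant $r$ of mass squared $s=p_r^2$. With $k=p-p_r$, $k'=p'-p_r$, $\ell=k+q$ and $\chi_r(p)=\langle r|\psi(0)|p\rangle$, the absorptive part is a fixed multiple of
\begin{equation}
\cW=\int d^4k\,\delta_+(\ell^2)\sum_r\delta^4(p-k-p_r)\,
\bar\chi_r(p')\,\slashed\epsilon'^{*}\,\slashed\ell\,\slashed\epsilon\,\chi_r(p).
\label{W}
\end{equation}
The polarizations are transverse: $\epsilon$ is orthogonal to $p,q$, and $\epsilon'$ to $p',q'$. The sum over $r$ is the discontinuity in $s$ of the untruncated quark-nucleon amplitude. We assume that
\begin{itemize}
\item[(i)] the states $r$ have positive norm and $s\ge M^2$;
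\item[(ii)] $\chi_r$ is Lorentz covariant, with no dependence on an auxiliary light-cone direction.
\end{itemize}
The first assumption is what we mean by unitarity, and the second defines the covariant parton model. The spin of the remnant and the dependence on $k^2$ are arbitrary.

It is enough to study $\cW$ in order to test Eq.~(\ref{regge}), because an even-signature Regge term with $0<\alpha<2$ has a non-zero imaginary part. We make no statement about the $W$-independent subtraction constant in the real part.

\subsection{Quark-nucleon amplitude with positive spectral functions}
The forward amplitude, averaged over the nucleon spin $\lambda$, enters through the vector
\begin{equation}
V^\mu=\frac12\sum_{\lambda,r}\delta^4(p-k-p_r)\,\bar\chi_r(p)\gamma^\mu\chi_r(p).
\label{V}
\end{equation}
We write $k=yp-\eta$, where $\eta$ is a future-pointing null vector, and define $\sigma=2p\cdot\eta-M^2y$. Then
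\begin{equation}
k^2=-y\sigma,\qquad s=(1-y)(\sigma+M^2).
\label{ysigma}
\end{equation}
We have $y\le1$, and for $y>0$ assumption (i) gives $\sigma\ge M^2y$. The second null vector in the plane of $p$ and $k$ is $\bar p=p-M^2\eta/(2p\cdot\eta)$. By covariance $V$ lies in this plane,
\begin{equation}
V^\mu=\frac{2}{\pi\,p\cdot\eta}\left[a(y,\sigma)\,\eta^\mu+b(y,\sigma)\,\bar p^\mu\right].
\label{ab}
\end{equation}
The spectral functions $a=\frac\pi2\,\bar p\cdot V$ and $b=\frac\pi2\,\eta\cdot V$ are non-negative, since $\gamma^0\slashed{\bar p}$ and $\gamma^0\slashed\eta$ are non-negative matrices.

In Ref.~\cite{gs} the Pomeron couples through $\bar q\gamma^\mu q\,\bar N\gamma_\mu N$ to quarks of effective mass $\mu$. Including the quark propagators, this gives $V\propto2(k\cdot p)k+(\mu^2-k^2)p$, so that
\[
\frac ba=\frac{(\mu^2+M^2y^2)(\sigma+M^2y)}{\sigma^2+\mu^2M^2}\le\frac{2(\mu^2+M^2)}{\sigma}.
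\]
We say that an amplitude is of \emph{vector type} if, for some constant $m^2$ and all large $\sigma$,
\begin{equation}
b\le m^2a/\sigma .
\label{vector}
\end{equation}

\section{Regge exchange and scaling in DIS and DVCS}
\label{main}
We use components $(v^+,v^-,v_\perp)$ with $v^2=v^+v^--v_\perp^2$, and choose $p=(1,M^2,0)$ and $q=(-x,\nu,0)$. Then $Q^2=x\nu$ and $W^2=(1-x)(\nu+M^2)$. The variable $x$ is Nachtmann's, and it tends to $x_B$ at large $Q^2$.

\subsection{DIS ($\gamma^*p\to\gamma^*p$)}
Let $\cW_0$ be the forward value of Eq.~(\ref{W}), averaged over nucleon spins and transverse polarizations. In Appendix~\ref{A} we obtain, without approximation,
\begin{equation}
\cW_0(x,\nu)=\int_x^1dy\int_0^\nu d\sigma\,\big[c_a\,(y-x)\,a+c_b\,b\big],
\label{W0}
\end{equation}
where $w=(\sigma+M^2x)/(\nu+M^2x)$ and
\begin{equation}
c_a=\frac{\nu+M^2y}{\nu+M^2x}\big[w^2+(1-w)^2\big],\qquad
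c_b=(1-w)\,\frac{\sigma+M^2x}{\sigma+M^2y}\,\frac{(\nu+M^2y)^2+M^4(y-x)^2}{(\nu+M^2x)^2}.
\label{c}
\end{equation}
Both coefficients lie between $0$ and $5$ when $\nu\ge M^2$. For $\nu\to\infty$, $\cW_0$ tends to the quark density
\begin{equation}
f(x)=\int_x^1dy\int_0^\infty d\sigma\left[(y-x)\,a+\frac{\sigma+M^2x}{\sigma+M^2y}\,b\right],
\label{f}
\end{equation}
in which the coefficient of $b$ is at least $1/2$. For $x=0$, Eq.~(\ref{W0}) describes real photons. We impose Regge behavior only on these two forward quantities:
\begin{itemize}
\item[(iii)] for some $\alpha>0$, $f(x)\le Cx^{-\alpha}$, and $\cW_0(0,\nu)\le C\nu^\alpha$ at large $\nu$.
\end{itemize}
Here and below $C$ denotes a constant independent of the photon energy. We also define $A(y)=\int d\sigma\,a$ and $B(y)=\int d\sigma\,b$, and write $f^{(d)}$ for the $d$-th derivative of $f$. For $M=0$,
\begin{equation}
-f^{(1)}(x)=B(x)+\int_x^1dy\,A(y),\qquad\text{and}\qquad f^{(2)}=A\quad\text{if }b=0 .
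\label{der}
\end{equation}

\subsection{DVCS ($\gamma^*p\to\gamma p$): collinear kinematics}
\label{coll}
We first set $M=t=0$, so that $p'=(1-x)p$, and keep $Q^2$ arbitrary. Since $p_r=(1-y)p+\eta$, the initial and final nucleons define the \emph{same} vector $\eta$. The variables of the final nucleon are
\begin{equation}
y'=\frac{y-x}{1-x},\qquad\sigma'=(1-x)\sigma,\qquad dy'd\sigma'=dy\,d\sigma .
\end{equation}

Let $\hat V$ be the vector of Eq.~(\ref{V}) with $\bar\chi_r(p')$ in place of $\bar\chi_r(p)$, taken at equal helicities. Lorentz transformations that preserve the direction of $p$ multiply both nucleon states by the same phase. Hence $\hat V$ also has the form of Eq.~(\ref{ab}), with functions $\hat a,\hat b$ of $y,\sigma$ and $x$. The Schwarz inequality for the non-negative forms $p\cdot\hat V$ and $\eta\cdot\hat V$ gives
\begin{equation}
|\hat a|^2\le\frac{a(y,\sigma)\,a(y',\sigma')}{1-x},\qquad
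|\hat b|^2\le b(y,\sigma)\,b(y',\sigma').
\label{schwarz}
\end{equation}

The amplitude of Ref.~\cite{gs} violates this inequality. It has $\hat a\propto\sqrt{1-x}\,\sigma^2\rho(s)F(k^2,k'^2)$, with a spectral density $\rho$ and
\[
F=(\mu^2)^n\Big(\frac{d}{d\mu^2}\Big)^n\frac1{(\mu^2-k^2)(\mu^2-k'^2)},
\]
where $n\ge1$ is needed for a finite $f$. Equation~(\ref{schwarz}) requires the ratio
\begin{equation}
\frac{|F(k^2,k'^2)|}{\sqrt{F(k^2,k^2)F(k'^2,k'^2)}}=\frac1{n+1}\sum_{i=0}^n\left(\frac{\mu^2-k^2}{\mu^2-k'^2}\right)^{n/2-i}
\label{violation}
\end{equation}
to be at most one. By the inequality of arithmetic and geometric means, it exceeds one whenever $k^2\ne k'^2$. We now show that no other choice of $F$ can rescue Eq.~(\ref{regge}).

The calculation of Appendix~\ref{A} applies unchanged to $\hat V$. For the averaged DVCS amplitude it gives, with $w=\sigma/\nu$,
\begin{equation}
\cW(x,Q^2)=\int_x^1dy\int_0^\nu d\sigma\,\Big\{\big[w^2+(1-w)^2\big](y-x)\,\hat a+(1-w)\,\hat b\Big\}.
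\label{Wcoll}
\end{equation}
For initial quark momentum fraction $X>x$ the GPD is
\begin{equation}
\cH(X,x)=\frac12\int d^4k\,\delta(X-k^+)\,\hat V^+=\int_X^1dy\int_0^\infty d\sigma\,\big[(y-X)\,\hat a+\hat b\big].
\label{H}
\end{equation}
In Ji's notation $\cH=\sqrt{1-\xi^2}\,[H-\xi^2E/(1-\xi^2)]$, with $\xi=x/(2-x)$. Set $X'=(X-x)/(1-x)$. From Eqs.~(\ref{schwarz}) and (\ref{der}) and the Schwarz inequality we obtain
\begin{align}
\int d\sigma\,|\hat b(X,\sigma)|+\int_X^1dy\int d\sigma\,|\hat a|
&\le\frac{\sqrt{B(X)B(X')}+\sqrt{\int_X^1A\,\int_{X'}^1A}}{\sqrt{1-x}}
\le\sqrt{\frac{f^{(1)}(X)f^{(1)}(X')}{1-x}},
\label{s1}\\
\int d\sigma\,|\hat a(X,\sigma)|&\le\frac{\sqrt{A(X)A(X')}}{1-x}.
\label{s2}
\end{align}
The left side of Eq.~(\ref{s1}) bounds $|\partial_X\cH|$. If $b=0$, the left side of Eq.~(\ref{s2}) bounds $|\partial_X^2\cH|$. Therefore
\begin{equation}
\big|\partial_X^d\,\cH(X,x)\big|^2\le\frac{f^{(d)}(X)\,f^{(d)}(X')}{(1-x)^d},
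\label{ineq}
\end{equation}
with $d=1$ for every amplitude, and also with $d=2$ when $b=0$. The latter is the vector coupling without its quark mass term. The usual positivity bound \cite{pst,rad99,pob1} is the case $d=0$, and it follows from Eq.~(\ref{ineq}) by integration.

The weights that depend on $w$ in Eq.~(\ref{Wcoll}) do not exceed one. Integrating Eq.~(\ref{s1}) over $X$, or Eq.~(\ref{s2}) with weight $X-x$, we find for \emph{all} $Q^2$
\begin{equation}
|\cW(x,Q^2)|\le U_d(x)\equiv\frac1{(1-x)^{d/2}}\int_x^1dX\,(X-x)^{d-1}\sqrt{f^{(d)}(X)\,f^{(d)}(X')}.
\label{U}
\end{equation}
If $|f^{(d)}(X')|\sim X'^{-\alpha-d}$, the integrand behaves as $X'^{(d-\alpha)/2-1}$ at the lower limit, which is integrable for $\alpha<d$. Whenever $U_d$ is finite, dominated convergence shows that $\cH(X,x)$ is continuous as $X\downarrow x$ and that
\begin{equation}
\lim_{Q^2\to\infty}\cW(x,Q^2)=\cH(x,x).
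\label{limit}
\end{equation}
This is Bjorken scaling, with the value given by collinear factorization.

\subsection{DVCS beyond collinear kinematics}
\label{general}
We now take physical $M$ and $t$. We set $d=2$ for an amplitude of vector type, mass terms included, and $d=1$ otherwise. We call $x\in(0,1)$ \emph{regular} if
\begin{equation}
\int_x^{x+h}dy\,[A(y)+B(y)]\le Ch\qquad\text{for all }h>0,
\label{regular}
\end{equation}
where $A=B=0$ for $y>1$. This holds at every $x$ near which $A$ and $B$ are bounded. Finiteness of $f$ makes $A$ and $B$ integrable away from $y=0$, so by Lebesgue's differentiation theorem almost every $x$ is regular.

Our main result, proved in Appendix~\ref{B}, is the following. \emph{Under assumptions (i)--(iii), at fixed $t$ and fixed regular $x$, for all nucleon spins and transverse photon polarizations, and for large $Q^2$,}
\begin{equation}
|\cW|\le C\times
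\begin{cases}
1,&\alpha<d,\\
\ln Q^2,&\alpha=d,\\
Q^{\alpha-d},&\alpha>d.
\end{cases}
\label{bound}
\end{equation}
\emph{For $\alpha<d$, the contribution of the region $\sigma'>S$ tends to zero as $S\to\infty$, uniformly in $Q^2$.} The amplitude is then dominated by bounded remnant masses and quark virtualities, which is the premise of the collinear approximation. For $M=t=0$ the same proof extends Eq.~(\ref{limit}) to all amplitudes of vector type with $\alpha<2$.

The mechanism is simple. Any growth must come from a final quark with small $\delta\sim y'+\Lambda^2/\sigma'$, where $\Lambda$ is a hadronic scale. The real photon cross section in this region is large, of order $\delta^{-\alpha}$. However, Lorentz invariance then confines the initial quark to a strip $y-x\lesssim\delta$. This strip holds only a fraction $\delta^d$ of the DIS cross section. The interference of the two is at most $\delta^{(d-\alpha)/2}$, and $\delta$ cannot be smaller than $\Lambda^2/W^2$.

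Since $\alpha-1<2\alpha-2$ for $\alpha>1$, Eq.~(\ref{bound}) excludes Regge scaling, Eq.~(\ref{regge}), for any Dirac structure. It also excludes the growth $Q^{2\alpha}$ of Ref.~\cite{sll}. The form of $F$ in Ref.~\cite{gs} was motivated by current conservation. We have not used this condition, and imposing it can only narrow the class of amplitudes to which Eq.~(\ref{bound}) applies.

\subsection{QCD evolution}
\label{evol}
In QCD the distributions depend on a scale, so it matters whether Eq.~(\ref{ineq}) survives evolution. Let $\omega=1-X$ be the plus momentum of the remnant. At fixed $x$ we form the matrices
\begin{equation}
K_q(\omega)=\begin{pmatrix}f(X)&\cH\\ \cH^*&f(X')\end{pmatrix},\qquad
K_g(\omega)=\begin{pmatrix}Xg(X)&\sqrt{1-x}\,\cH_g\\ \sqrt{1-x}\,\cH_g^*&(1-x)X'g(X')\end{pmatrix},
\label{K}
\end{equation}
which vanish for $\omega<0$. Here $g$ is the gluon density and $\cH_g$ is the gluon GPD with forward limit $Xg(X)$. Equations~(\ref{der}) and (\ref{ineq}) state that the matrix $\partial_\omega^dK_q$ is non-negative. In Appendix~\ref{C} we show that a covariant gluon-nucleon amplitude gives $\partial_\omega K_g\ge0$, and we prove the following.

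\emph{Suppose that at some scale $\partial_\omega K\ge0$ for the gluon and for all quarks and antiquarks. Under leading order evolution this remains true at all higher scales. If in addition $\partial_\omega^2K_q\ge0$ for a given quark or antiquark, this too is preserved.}

In particular, a sea distribution that is generated radiatively from such an input obeys Eq.~(\ref{ineq}) with $d=2$. At every higher scale the leading order amplitude satisfies $|\cH(x,x)|\le U_d(x)$, with $U_d$ computed from the densities at that scale.

\section{Results and comparison with HERA data}
\label{results}
To see that the bounds cannot be improved, take $M=t=0$ and scalar remnants with mass distribution $s^{\alpha-1}$, coupled through
\begin{equation}
\chi_r=\frac{u(p)}{(\mu^2-k^2)^{N+1}}\quad(d=1),\qquad
\chi_r=\frac{\slashed k\,u(p)}{(\mu^2-k^2)^{N+1}}\quad(d=2).
\label{models}
\end{equation}
These are spectator graphs of the kind used in Refs.~\cite{rad11,mh}. In Appendix~\ref{D} we show that they satisfy (i)--(iii) precisely when $N+1>(\alpha+d)/2$, and that $\cW$ is at least of order $Q^{2(\alpha-N-1)}$. As $N$ approaches its lower limit, this exponent approaches $\alpha-d$. Thus for $\alpha>d$ unitary amplitudes that violate scaling do exist, and the power in Eq.~(\ref{bound}) is optimal. For $\alpha<d$ the same limit saturates Eq.~(\ref{ineq}) and gives $\cH(x,x)\to U_d(x)$.

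At small $x$ the bound becomes a number. Suppose that $x^{\alpha+d}|f^{(d)}(x)|$ tends to a positive constant, with $0<\alpha<d$. In Eq.~(\ref{U}) the part of the integral above any fixed $X$ stays bounded, by the Schwarz inequality. In the remainder we put $X=x(1+u)$. The ratio of the DVCS and DIS absorptive parts then obeys
\begin{equation}
\limsup_{x\to0}\frac{|\cH(x,x)|}{f(x)}\le\frac{\Gamma(\alpha+d)}{\Gamma(\alpha)}\int_0^\infty\frac{du\,u^{d-1}}{[u(1+u)]^{(\alpha+d)/2}}
=\frac{\Gamma(\alpha+d)\,\Gamma\big(\frac{d-\alpha}2\big)}{\Gamma\big(\frac{d+\alpha}2\big)}\equiv R_d(\alpha).
\label{R}
\end{equation}
This constant is optimal as well (Appendix~\ref{D}). For the Pomeron, $R_2(1)=4$ and $R_2(1.2)\approx6.0$. For a Reggeon with arbitrary Dirac structure, $R_1(1/2)\approx2.6$. The model of Shuvaev {\it et al.}~\cite{shuvaev} gives $3$, $3.8$ and $1.7$ for these three intercepts.

The ratio extracted from HERA data is about $2$ \cite{favart,h1}. This is consistent with Eq.~(\ref{R}), to the extent that $M$ and $t$ can be neglected at small $x$. Under Regge scaling the ratio would instead rise as $Q^{2\alpha-2}$ without limit. We have made no new fit. The form fitted in Ref.~\cite{gs} remains a possible parametrization of the data, but it cannot be the large-$Q^2$ limit of a handbag with a unitary quark-nucleon amplitude.

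\section{Summary}
\label{summary}
We have determined how fast the absorptive DVCS amplitude can grow with $Q^2$ in the covariant handbag approximation. For $\alpha>1$ the largest possible exponent is half of the one required by Regge scaling. For the vector coupling of the Pomeron there is no growth when $\alpha<2$. The Regge scaling found in Ref.~\cite{gs} arises in an amplitude that violates the Schwarz inequality, Eq.~(\ref{violation}), and no unitary amplitude can reproduce it. For $M=t=0$, positivity extends from GPD's to their derivatives. This gives an optimal upper limit on the DVCS amplitude in terms of parton densities, and the limit is stable under leading order evolution.

Two restrictions should be kept in mind. In QCD the quark correlator contains a Wilson line, so assumption (ii) is a hypothesis about the nonperturbative input, and our results are not a proof of factorization in full QCD. Also, at physical $M$ and $t$ we have fixed the powers of $Q$ but not the best constants. Finding these would allow Eq.~(\ref{U}) to be applied at Jefferson Lab energies.

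\appendix
\section{DIS at finite $Q^2$}
\label{A}
Let $\Sigma=2p\cdot\eta=\sigma+M^2y$ and $e=\eta^+$, so that $\eta^-=\Sigma-M^2e$ and $\eta_\perp^2=e\,\eta^-$. With $\phi$ the azimuth of $\eta_\perp$,
\begin{equation}
d^4k=\Sigma\,dy\,\frac{d^3\eta}{2\eta^0}=\frac\Sigma4\,dy\,d\sigma\,de\,d\phi .
\label{measure}
\end{equation}
The struck quark has $\ell^+=y-x-e$, $\ell^-=\nu-\sigma+M^2e$ and $\ell_\perp=-\eta_\perp$. Hence
\[
\ell^2=(y-x)(\nu-\sigma)-e\,(\nu+M^2x).
\]
On the mass shell,
\begin{equation}
\ell^+=(y-x)w,\quad\ell^-=(1-w)(\nu+M^2y),\quad
\eta^+=(y-x)(1-w),\quad\eta^-=w(\nu+M^2y),
\label{comp}
\end{equation}
while $\bar p^+=\eta^-/\Sigma$ and $\bar p^-=M^4\eta^+/\Sigma$. The components in Eq.~(\ref{comp}) are non-negative for $y\ge x$ and $0\le w\le1$. Together with the support of $a$ and $b$, this fixes the limits in Eq.~(\ref{W0}).

Averaging $\slashed\epsilon^*\slashed\ell\slashed\epsilon$ over the two polarizations removes $\ell_\perp$ and leaves the longitudinal part of $\slashed\ell$. The integrand of Eq.~(\ref{W}) becomes $\frac12(\ell^+V^-+\ell^-V^+)$. Integrating over $e$ and $\phi$ we obtain
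\[
\cW_0=\int\frac{dy\,d\sigma}{\nu+M^2x}\Big[a\,(\ell^+\eta^-+\ell^-\eta^+)+b\,(\ell^+\bar p^-+\ell^-\bar p^+)\Big],
\]
which gives Eqs.~(\ref{W0}) and (\ref{c}). Equations~(\ref{f}) and (\ref{H}) follow from Eq.~(\ref{measure}) with $k^+=y-e$.

\section{DVCS beyond collinear kinematics}
\label{B}
Take $W^2\ge2M^2$, so that $\nu$ and $\nu'=W^2-M^2$ are both at least $M^2$. Choose a fixed scale $\Lambda^2\ge\max(4M^2,4|t|)$. We take it large enough that (iii) holds for $\nu\ge8\Lambda^2$ and, for $d=2$, that Eq.~(\ref{vector}) holds for $\sigma\ge\Lambda^2/2$. Let $y',\sigma'$ be the variables of Eq.~(\ref{ysigma}) built from $k'$ and $p'$, and define
\[
\delta=y'+\Lambda^2/\sigma',\qquad\delta_j=2^{-j}.
\]
We divide the phase space into the region $\Omega_0$, where $\delta>1/2$, and the regions $\Omega_j$, $j\ge1$, where $\delta_j/2<\delta\le\delta_j$. Since $\sigma'\le\nu'$, the region $\Omega_j$ is empty unless $\delta_j\ge\Lambda^2/W^2$.

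Because $\slashed\ell=\sum u(\ell)\bar u(\ell)$, Eq.~(\ref{W}) is a scalar product of the amplitudes for $\gamma^*N$ and $\gamma N$ to produce the quark and the remnant. Let $I_j$ and $I_j'$ be the contributions of $\Omega_j$ to the two averaged forward amplitudes $\cW_0(x,\nu)$ and $\cW_0(0,\nu')$. Each average runs over four spin states, so the Schwarz inequality in each region gives
\begin{equation}
|\cW|\le4\sum_j\sqrt{I_jI_j'}.
\label{sum}
\end{equation}

\emph{The real photon.} In $\Omega_j$ either $y'>\delta_j/4$ or $\sigma'<4\Lambda^2/\delta_j$. In the first case $y'\le2(y'-\delta_j/8)$. By Eq.~(\ref{f}), the integral of $y'a+b$ over this set is at most $2f(\delta_j/8)$. For the second case we note that $c_a,c_b\ge1/4$ when $x=0$ and $\sigma\le\nu/2$. The integral of $y'a+b$ over this set is therefore at most $4\cW_0(0,8\Lambda^2/\delta_j)$. Using $c_a,c_b\le5$ and (iii), we have for all $j\ge0$
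\begin{equation}
I_j'\le10f(\delta_j/8)+20\,\cW_0(0,8\Lambda^2/\delta_j)\le C\delta_j^{-\alpha}.
\label{Ireal}
\end{equation}

\emph{Kinematics.} In the center of mass frame let $\vartheta$ and $\vartheta'$ be the angles between $\vec\ell$ and the two photons, and let $\Theta$ be the angle between the photons. In this frame $\ell^+/(p+q)^+=(W^2-s)\sin^2(\vartheta/2)/W^2$. Equations~(\ref{ysigma}) and (\ref{comp}) then give
\begin{equation}
Z\equiv\frac{W^2-s}{s}\sin^2\frac\vartheta2=\frac{y-x}{1-y}\,\gamma,\qquad
\gamma=\frac{(\nu+M^2)(\sigma+M^2x)}{(\nu+M^2x)(\sigma+M^2)} .
\end{equation}
For $0\le\sigma\le\nu$ we have $x\le\gamma\le1$, so $Z\ge x(y-x)$. The same formula for the real photon gives $Z'\le y'/(1-y')$. The triangle inequality for chords of the unit sphere reads $\sin(\vartheta/2)\le\sin(\vartheta'/2)+\sin(\Theta/2)$. Hence
\[
Z\le2Z'+2W^2\sin^2(\Theta/2)/s .
\]
The nucleon momenta in this frame satisfy $2W|\vec p\,|=\nu+M^2x\ge\nu'$ and $2W|\vec p\,'|=\nu'\ge W^2/2$. Together with $|t|\ge4|\vec p\,||\vec p\,'|\sin^2(\Theta/2)$, this gives $W^2\sin^2(\Theta/2)\le4|t|$.

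For $j\ge1$ we have $y'\le1/2$, and thus $s\ge\sigma'/2$. It follows that
\[
x(y-x)\le4y'+16|t|/\sigma'\le4\delta,\qquad
\sigma+M^2\ge s\ge\frac{\Lambda^2}{2\delta}.
\]
In $\Omega_j$, $j\ge1$, we therefore have
\begin{equation}
0\le y-x\le h_j\equiv4\delta_j/x,\qquad\sigma\ge\Lambda^2/(4\delta_j).
\label{strip}
\end{equation}

\emph{The virtual photon.} At a regular $x$, $I_0\le5\int_x^1(A+B)\,dy\le C$. For $j\ge1$, Eqs.~(\ref{W0}), (\ref{strip}) and (\ref{regular}) give
\begin{equation}
I_j\le5\int_x^{x+h_j}dy\left[h_jA(y)+\int_{\Lambda^2/4\delta_j}^\infty d\sigma\,b\right]\le C\delta_j^{\,d}.
\label{Ivirt}
\end{equation}
For $d=1$ we have bounded the inner integral by $B(y)$. For $d=2$, Eq.~(\ref{vector}) bounds it by $4m^2\delta_jA(y)/\Lambda^2$.

Inserting Eqs.~(\ref{Ireal}) and (\ref{Ivirt}) into Eq.~(\ref{sum}) we find
\[
|\cW|\le C\sum_{\delta_j\ge\Lambda^2/W^2}\delta_j^{(d-\alpha)/2}.
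\]
Since $W^2/Q^2$ tends to a constant at fixed $x$, this geometric sum gives Eq.~(\ref{bound}).

Now let $\alpha<d$, so that the infinite series converges, and restrict the integration to $\sigma'>S$. For fixed $j$ and $S>4\Lambda^2/\delta_j$, only the case $y'>\delta_j/4$ remains. Then $I_j'$ is bounded by a multiple of the tail $\sigma'>S$ of the convergent integral for $f(\delta_j/8)$. This tail does not depend on $Q^2$ and vanishes as $S\to\infty$. By dominated convergence of the series, the whole contribution vanishes uniformly in $Q^2$.

Finally, for $M=t=0$, Eq.~(\ref{schwarz}) shows that $\sqrt{I_jI_j'}$ also bounds the integral over $\Omega_j$ of Eq.~(\ref{Wcoll}) with $|\hat a|,|\hat b|$ in place of $\hat a,\hat b$. By Fatou's lemma Eq.~(\ref{H}) converges absolutely at $X=x$, and Eq.~(\ref{limit}) follows by dominated convergence.

\section{Gluons and evolution}
\label{C}
Let the gluon correlator be built from covariant matrix elements $\langle r|F^{\mu\nu}|p\rangle$, with $M=t=0$. In the rest frame of $p+\eta$, each of the combinations $\vec E\pm i\vec B$ has three spherical components along $\vec p$. Different components do not interfere, by invariance under rotations about this axis. Let $\theta$ be the angle between $\vec p$ and the light-cone direction. In $F^{+i}F^{+i}$ the three components have the weights $\sin^4\frac\theta2$, $2\sin^2\frac\theta2\cos^2\frac\theta2$ and $\cos^4\frac\theta2$. These are proportional to $(p^+)^2$, $p^+\eta^+$ and $(\eta^+)^2$. With $\omega_0=1-y$ we have $\eta^+=\omega-\omega_0$, and Eq.~(\ref{measure}) gives
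\[
K_g(\omega)=\sum_{i=0}^2\int_0^\omega d\omega_0\,(\omega-\omega_0)^i\,G_i(\omega_0).
\]
The $G_i$ are matrices of scalar products and do not depend on $\omega$. Hence $\partial_\omega K_g\ge0$.

For a given entry of $K$, let $k_1,k_2\in\{X,X-x\}$ be the two parton plus momenta. Define $L=(k_1+u)(k_2+u)$ and $z=k_1k_2/L$. The leading order evolution equations for $X>x$ \cite{rad97,pob1} can be written as
\begin{equation}
\dot K_i(\omega)=\sum_j\int du\,P_{ij}\,K_j(\omega-u)+v_iK_i(\omega).
\label{evo}
\end{equation}
The dot denotes $(2\pi/\alpha_s)\,d/d\ln\mu_F^2$, where $\mu_F$ is the factorization scale, and
\[
P_{qq}=C_F\frac{1+z}u,\quad P_{qg}=T_F\frac{k_1k_2+u^2}{L^2},\quad
P_{gq}=C_F\Big(1+\frac{u^2}L\Big),\quad P_{gg}=\frac{C_A}u\Big(1+z^2+\frac{u^4}{L^2}\Big).
\]
The poles at $u=0$ are cut off at $u=\varepsilon$, with $\varepsilon\to0$ at the end. The virtual terms are $v_i={\rm const}-C_i\ln(k_1k_2/\varepsilon^2)$, with $C_q=C_F$ and $C_g=C_A$.

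We differentiate Eq.~(\ref{evo}) with respect to $\omega$. On the kernels $\partial_\omega$ acts as $-\partial_{k_1}-\partial_{k_2}$. In the terms where $K_j$ is not differentiated we substitute $K_j(\omega)=\int_0^\infty du\,\partial_\omega K_j(\omega-u)$. The result is that $\partial_\omega K$ obeys Eq.~(\ref{evo}) with the same $v_i$ and with the kernels
\begin{equation}
\tilde P_{ij}=P_{ij}+\delta_{ij}\,C_i\Big(\frac1{k_1}+\frac1{k_2}\Big)+\int_0^udu'\,\partial_\omega P_{ij}(u').
\label{rule}
\end{equation}
Explicitly, with $L'=(k_1+u')(k_2+u')$,
\begin{align}
\tilde P_{qq}&=C_F\left[\frac2u+\int_0^u\frac{du'}{L'}\right],&
\tilde P_{qg}&=T_F\left[\frac1L+4\int_0^u\frac{u'du'}{L'^2}\right],\nonumber\\
\tilde P_{gq}&=C_F\left[1+2\int_0^u\frac{u'du'}{L'}\right],&
\tilde P_{gg}&=C_A\left[\frac{1+z}u+3\int_0^udu'\,\frac{k_1k_2+u'^2}{L'^2}\right].
\label{Ptilde}
\end{align}
To verify these expressions, compare them with Eq.~(\ref{rule}) at $u\to0$ and check that $\partial_u\tilde P=(\partial_u+\partial_\omega)P$. The operator $\partial_u+\partial_\omega$ annihilates $L$. With $\Xi=k_1+k_2+2u$, and omitting color factors, both sides equal
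\[
-\frac2{u^2}+\frac1L,\qquad\frac{4u-\Xi}{L^2},\qquad\frac{2u}L,\qquad
-\frac2{u^2}+\frac2L+\frac{\Xi^2-4u\Xi+6u^2}{L^2}
\]
for $qq$, $qg$, $gq$ and $gg$, respectively.

For the second derivative we apply Eq.~(\ref{rule}) to $\tilde P_{qq}$ and integrate the gluon term by parts. This gives
\begin{align}
\partial_\omega^2\dot K_q={}&C_F\int\frac{du}u\Big(1+\frac1z\Big)\partial_\omega^2K_q(\omega-u)+v_q\,\partial_\omega^2K_q(\omega)\nonumber\\
&+T_F\left[\frac{\partial_\omega K_g(\omega)}{k_1k_2}+4\int du\,\partial_\omega K_g(\omega-u)\int_0^u\frac{du'}{L'^2}\right].
\label{second}
\end{align}

The last step adapts Pobylitsa's argument for the undifferentiated GPD's \cite{pob1}. Every emission kernel in Eqs.~(\ref{Ptilde}) and (\ref{second}) is a superposition, with positive weights, of products $\varphi(k_1)\varphi(k_2)$ with real $\varphi$. Such a product acts on a matrix $G$ as $G\to DGD$, with $D$ real and diagonal, and so preserves $G\ge0$. The virtual term is a function of $k_1$ plus the same function of $k_2$, so its exponential acts in the same way. At fixed $\varepsilon$ the kernels are bounded. We can therefore exponentiate the virtual term and iterate the emissions, which gives the solution as a convergent sum of non-negative matrices. Non-negativity is kept in the limit $\varepsilon\to0$. This proves the statement of Sec.~\ref{evol}.

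\section{Amplitudes that saturate the bounds}
\label{D}
Set $\mu=1$. For $M=0$ we have $\slashed k\,u(p)=-\slashed\eta\,u(p)$, and also $-k'^2=(y-x)\sigma$. The couplings of Eq.~(\ref{models}) therefore give only $\hat b$ for $d=1$ and only $\hat a$ for $d=2$. The non-zero function is a positive multiple of
\begin{equation}
\sqrt{1-x}\,(1-y)^{\alpha-1}\,\frac{\sigma^{\alpha+d-1}}{(1+y\sigma)^{N+1}\,[1+(y-x)\sigma]^{N+1}} .
\label{ex}
\end{equation}
Assumptions (i) and (ii) hold by construction. The forward $\sigma$ integral converges if and only if $2N+2>\alpha+d$. Let $\langle\cdots\rangle_N$ denote the average over $0<v<1$ with weight $[v(1-v)]^N$. Combining the denominators with a Feynman parameter $v$ and fixing the normalization, we find
\begin{equation}
|f^{(d)}(X)|=\frac{(1-X)^{\alpha-1}}{X^{\alpha+d}},\qquad
|\partial_X^d\cH|=\sqrt{1-x}\,(1-X)^{\alpha-1}\big\langle(X-vx)^{-\alpha-d}\big\rangle_N .
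\label{exH}
\end{equation}
Thus $f\le Cx^{-\alpha}$, and every $x$ is regular. For real photons the $y$ integral in Eq.~(\ref{W0}) is of order $\sigma^{\alpha-1}$ at large $\sigma$. Hence $\cW_0(0,\nu)\le C\nu^\alpha$, and (iii) holds.

The integrand of Eq.~(\ref{Wcoll}) is positive. The region $\nu/4<\sigma<\nu/2$, $0<y-x<1/\nu$ alone contributes an amount of order
\[
\nu^{-d}\,\nu^{\alpha+d}\,\nu^{-N-1}=\nu^{\alpha-N-1}.
\]
This is the lower bound used in Sec.~\ref{results}.

Now let $\alpha<d$ and $2N+2\to\alpha+d$. The density in Eq.~(\ref{exH}) does not depend on $N$. By Feynman's formula the average tends to $[X(X-x)]^{-(\alpha+d)/2}$, which turns Eq.~(\ref{ineq}) into an equality. Dominated convergence then gives $\cH(x,x)\to U_d(x)$. At fixed $N$, rescaling $X$ by $x$ gives the ratio known for double distributions with profile parameter $N$ \cite{musatov},
\[
\lim_{x\to0}\frac{\cH(x,x)}{f(x)}=\big\langle(1-v)^{-\alpha}\big\rangle_N
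=\frac{\Gamma(2N+2)\,\Gamma(N+1-\alpha)}{\Gamma(2N+2-\alpha)\,\Gamma(N+1)} .
\]
For $2N+2\to\alpha+d$ this tends to $R_d(\alpha)$, so the constant in Eq.~(\ref{R}) cannot be lowered.

\end{document}
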